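# The remainder in the second main theorem for Brody curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Costa and Duval proved that Brody curves in $P^n(\mathbf C)$ satisfy $(q-n+1)T\le\sum N_{H_i}+o(r^2)$, and conjectured that the remainder is $O(r)$. We show that it is $O(\exp\sqrt{\log r\,\log T})$, hence both $O(\sqrt{rT})$ and $O(r^{\sqrt2})$. So the defects sum to at most $n-1$ unless $T=O(r)$. For every $n\ge2$ we also show that the conjecture is false, and that the exponent $1/2$ in $\sqrt{rT}$ is optimal.

## 0. Introduction

A Brody curve is a nonconstant holomorphic map $f:\mathbf C\to P^n(\mathbf C)$ whose Fubini–Study derivative $\|f'\|$ is bounded. Let $D_t$ be the disc $\{|z|<t\}$ and $\omega$ the normalized Fubini–Study form. For a hypersurface $H$ not containing $f(\mathbf C)$, set
$$T(r)=\int_0^r\Big(\int_{D_t}f^*\omega\Big)\frac{dt}t,\qquad N_H(r)=\int_1^r\operatorname{card}(f^{-1}(H)\cap D_t)\,\frac{dt}t,$$
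counting multiplicities. The defect of a hyperplane is $\delta_H=\liminf(1-N_H/T)$.

Every Brody curve has $T=O(r^2)$. If it omits $n$ hyperplanes in general position then $T=O(r)$, by Clunie and Hayman [5] for $n=1$ and Eremenko [8] in general (see also [1]). Da Costa and Duval [6] proposed a quantitative form of this fact: for $q$ hyperplanes in general position,
$$(q-n+1)\,T\le\sum N_{H_i}+O(r).\tag{$*$}$$
They proved it for $n=1$ and when $n-1$ of the hyperplanes are omitted. In general they obtained the remainder $o(r^2)$, which carries information only when $\limsup T/r^2>0$.

Eremenko [9] restated the conjecture for curves with $\|f'\|=O(|z|^\sigma)$. The theorem of [6] has been extended to hypersurfaces by Thai–Mai and Le (see [14]), and to almost complex planes by Huynh and Chen [12]. For Brody curves the remainder in these works is still $o(r^2)$. Our main result is the following.

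**Theorem 1.** *Let $f$ be a Brody curve in $P^n(\mathbf C)$ and let $H_1,\dots,H_q$ be hyperplanes in general position, none containing $f(\mathbf C)$. Then*
$$(q-n+1)\,T\le\sum N_{H_i}+O\big(\exp\sqrt{\log r\,\log T}\big).$$

There is no exceptional set of radii. If $T=O(r^\rho)$ the remainder is $O(r^{\sqrt\rho})$, so it is always $O(r^{\sqrt2})$. It is also $O(\sqrt{rT})$, by the inequality of arithmetic and geometric means. Dividing by $T$ along radii where $T/r\to\infty$ gives the defect relation in the whole range predicted by $(*)$.

**Corollary.** *If moreover $\limsup T/r=\infty$, then $\sum\delta_{H_i}\le n-1$.*

The growth hypothesis is needed, since $(1:e^z:\dots:e^{nz})$ omits $n+1$ hyperplanes. The bound $n-1$ is attained by curves of order 2 (see [6], [8]).

The proof does not use linearity, and gives a more general statement.

**Theorem 2.** *Let $X\subset P^m(\mathbf C)$ be a projective variety and $f:\mathbf C\to X$ a nonconstant curve with $\|f'\|=O(|z|^\sigma)$ at infinity, where $\sigma>-1$. Let $Y_1,\dots,Y_q$ be hypersurfaces of degrees $d_i$, none containing $f(\mathbf C)$, such that any $n$ of them have finitely many common points on $X$. Then*
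$$(q-n+1)\,T\le\sum\frac{N_{Y_i}}{d_i}+O\big(\exp\sqrt{(1+\sigma)\log r\,\log T}\big).$$

The remainder in [14] is $o(r^{2+2\sigma})$. In the opposite direction, $(*)$ fails by a power of $r$ as soon as $n\geq2$.

**Theorem 3.** *Let $n\ge2$ and $0<\beta<1/2$. For every sufficiently small $\gamma>0$ there are a linearly nondegenerate Brody curve in $P^n(\mathbf C)$ and hyperplanes $H_1,\dots,H_n$ in general position, $n-2$ of which are omitted, such that for some $c>0$ and all large $r$*
$$T\asymp r^{1+\gamma},\qquad T-\sum_{i=1}^nN_{H_i}\ge c\,r^{1+\beta\gamma}.$$

Since $N_H\le T+O(1)$, adding hyperplanes gives counterexamples for every $q\ge n$. Thus $O(\sqrt{rT})$ cannot be replaced by $O(r^{1-\beta}T^\beta)$ for any $\beta<1/2$, and the exponent $\sqrt\rho$ is sharp to first order as $\rho\to1$. We do not determine the best power of $r$ valid for all Brody curves. It lies in $(1,\sqrt2]$.

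An obstacle problem reduces Theorem 2 to a question about a curve and the harmonic measures of its two sides. The comparison of these measures goes back to Beurling and to [4]. Their joint multifractal spectrum was considered by Duplantier [7] for random curves, and by Astala, Prause and Smirnov using holomorphic motions (see [16] for that method). The corresponding one-sided universal exponents are also unknown [3], and they govern Littlewood's problem on spherical derivatives in a similar way [2]. We use none of these results.

Below, $\Delta$ is the Laplacian divided by $2\pi$, $\oint_r$ is the mean over $\partial D_r$, and $|E|$ is the length of $E$. For a disc $B$, we write $kB$ for its dilate by $k$ about its centre. The letters $C,c$ denote positive constants which may change from line to line.

## 1. Theorems 1 and 2

In this section $\theta\in[\frac14,\frac12]$ and $\theta'=\frac1{4\theta}$. No constant depends on $\theta$.

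### a) Potential lemmas

The constants in this subsection are absolute. Let $\Gamma\subset D_3$ be a smooth Jordan curve, and let $\phi_\pm$ be conformal maps of its two sides in the sphere onto $D_1$. For a complex measure $\nu$ with bounded density on $\Gamma$, put
$$I(\nu)=-\iint\log|x-y|\,d\nu(x)\,d\bar\nu(y),\qquad I_\pm(\nu)=I((\phi_\pm)_*\nu),\qquad A=\frac\theta2(I_++I_-)+\theta'I.$$
The first lemma exponentiates a quadratic inequality of Grunsky type, an idea due in the theory of univalent functions to Lebedev, Milin and FitzGerald [10].

**Lemma 1.** *If $\nu_1,\dots,\nu_N$ are probability measures with bounded densities, carried by disjoint arcs of $\Gamma$, then $\sum e^{-A(\nu_j)}\le C$.*

*Proof.* Number the arcs in their order along $\Gamma$. Let $\nu=\sum c_j\nu_j$, with complex $c_j$ of sum zero, and let $U$ be its logarithmic potential. Let $F$ be the primitive of $\nu$ along $\Gamma$ which vanishes before the first arc, extended harmonically to both sides. Then
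$$\int_{\mathbf C}|\nabla U|^2=2\pi I(\nu),\qquad \pi\int_{\mathbf C}|\nabla F|^2=I_+(\nu)+I_-(\nu).$$
The first identity is Green's formula. For the second, transport each side to the disc. There a function $\sum a_ke^{ikt}$ has Dirichlet integral $2\pi\sum|k||a_k|^2$, and its differential has energy $2\pi^2\sum|k||a_k|^2$.

Since $\sum c_j=0$, we have $\int\bar F\,d\nu=\frac12\sum\operatorname{sgn}(j-k)c_j\bar c_k$. Hence
$$\frac\pi2\Big|\sum\operatorname{sgn}(j-k)c_j\bar c_k\Big|=\frac12\Big|\int\nabla\bar F\cdot\nabla U\Big|\le\Big(I(\nu)\,\frac{I_+(\nu)+I_-(\nu)}2\Big)^{1/2}\le A(\nu).$$
Let $(A_{jk})$ be the real symmetric matrix of the form $A$ on the $\nu_j$. We have shown that the Hermitian matrix
$$K_{jk}=A_{jk}+\frac{i\pi}2\operatorname{sgn}(j-k)$$
is nonnegative on vectors of sum zero. So $(K_{jk}-K_{j1}-K_{1k}+K_{11})$ is positive semidefinite. By Schur's product theorem so is its entrywise exponential, and therefore so is $(e^{K_{jk}})$. This is Schoenberg's argument.

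The off-diagonal entries of this last matrix are $i\operatorname{sgn}(j-k)e^{A_{jk}}$. Also $e^{A_{jk}}\ge2^{-\theta}6^{-\theta'}\ge1/9$ for all $j,k$. Put $x_j=e^{-A_{jj}}\le9$ and $S=\sum x_j$. Choose $m$ so that $S_1=\sum_{j\le m}x_j$ and $S_2=S-S_1$ differ by at most 9. Test the matrix on the vector with entries $x_j$ for $j\le m$ and $ix_j$ for $j>m$. The off-diagonal terms within each group cancel, and we get
$$0\le S-\tfrac29S_1S_2\le S-\tfrac1{18}(S^2-81).$$
So $S\le27$. ∎

The next lemma replaces boundary data by poles.

**Lemma 2.** *Let $U$ be one of the domains into which $D_2$ is cut by finitely many disjoint smooth crosscuts transverse to $\partial D_2$. Let $\omega_U$ be the harmonic measure of $\partial U\cap\partial D_2$ in $U$. There are countably many conformal maps $\phi_k$ of $U$ onto $D_1$, and numbers $c_k>0$, such that*
$$\sum c_k^{1/10}\le C\operatorname{area}(U),\qquad |\nabla\omega_U|\le\sup_kc_k|\phi_k'|\quad\text{on }\partial U\cap D_1.$$

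*Proof.* Let $\varphi$ map the upper half-plane conformally onto $U$, with $\varphi(\infty)\in\partial D_2$. Put $O=\mathbf R\cap\varphi^{-1}(\partial D_2)$. For a dyadic interval $J$ with centre $x_J$, let $\delta_J=|J|\,|\varphi'(x_J+i|J|)|$. Koebe's distortion theorem gives $\sum\delta_J^2\le C\operatorname{area}(U)$.

Fix $\xi\in\mathbf R$ with $\varphi(\xi)\in D_1$. Then
$$|\nabla(\omega_U\circ\varphi)(\xi)|=\frac1\pi\int_O\frac{d\xi'}{(\xi-\xi')^2}.$$
Join $\xi$ to $\xi'\in O$ along three sides of a square. By Koebe's theorem again,
$$1\le|\varphi(\xi)-\varphi(\xi')|\le C\sum\delta_J,$$
where the sum is over the $J$ containing $\xi$ or $\xi'$ with $|J|\le|\xi-\xi'|$. Over these intervals $\sum(|J|/|\xi-\xi'|)^{1/22}\le C$. So one of them satisfies
$$|\xi-\xi'|\ge L_J:=|J|/\epsilon_J,\qquad\text{where }\epsilon_J=\min(1,C\delta_J^{22}).$$
Assign this interval to $\xi'$.

Let $P_a(\xi)=2\operatorname{Im}a/|\xi-a|^2$. If $J$ contains $\xi$, the points to which $J$ is assigned contribute at most $2/L_J\le C\epsilon_JP_{x_J+i|J|}(\xi)$ to the integral. Otherwise these points lie in $J$ and satisfy $|\xi-x_J-iL_J|\le3|\xi-\xi'|$, so they contribute at most $C\epsilon_JP_{x_J+iL_J}(\xi)$.

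Since $\sum\delta_J^2\le C$, the integral is at most $\sup C\delta_J^{20}P_a(\xi)$, the supremum being over all $J$ and the two points $a$ attached to $J$. Now $P_a$ is the modulus of the derivative of $(w-a)/(w-\bar a)$ on $\mathbf R$. Compose these maps with $\varphi^{-1}$ and give them the weights $C\delta_J^{20}$. ∎

Together the two lemmas bound the size of a nodal set.

**Lemma 3.** *Let $h$ be real and continuous on $\overline{D_2}$, with $|h|$ subharmonic and $|h|\le M$. Let $J_j$ be disjoint compact arcs in $\{h=0\}\cap D_1$, each a 1-Lipschitz graph in suitable orthonormal coordinates. Suppose that $h$ is harmonic near $J_j$ and that $|\nabla h|\ge g_j>0$ on $J_j$. Then*
$$\sum g_j^\theta\,|J_j|^{\theta+\theta'}\le CM^\theta.$$

*Proof.* We may assume that $M=1$ and that there are finitely many arcs. Surround them by disjoint closed curvilinear rectangles $V_j\subset D_1$, each cut into two halves by $\{h=0\}$, near which $h$ is harmonic without critical points.

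Given $\epsilon>0$, smoothing and Sard's theorem provide a smooth function $\eta$ on $\mathbf C$ such that:

- $\eta=h$ on the $V_j$, $|\eta-h|<\epsilon$ on $\overline{D_2}$, and $\eta>0$ outside $D_3$;
- $0$ is a regular value of $\eta$ and of its restriction to $\partial D_2$.

In $D_2$ the zero set of $\eta$ consists of crosscuts and closed curves. Inside such a closed curve $|h|\le\epsilon$, by the maximum principle. For small $\epsilon$ a closed curve therefore cannot enclose a half of $V_j$, so each $J_j$ lies on a crosscut.

Cut $D_2$ along the crosscuts. In each resulting domain $U$ we have $|h|\le\omega_U+\epsilon$. On a half of $V_j$ lying in $U$, the harmonic function $|h|-\omega_U$ is at most $\epsilon$ and vanishes on the crosscut. Its inner normal derivative on $J_j$ is thus at most $\epsilon$ times a constant depending only on $V_j$ and $J_j$. Fix $\epsilon$ so small that $|\nabla\omega_U|\ge g_j/2$ on both sides of every $J_j$.

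Apply Lemma 2 to all the domains $U$ and list all the maps together, so that $\sum c_k^{1/10}\le C$. When $\phi_k,\phi_l$ are defined on the two domains adjacent to $J_j$, put
$$E_{jkl}=\{x\in J_j:\ c_k|\phi_k'(x)|\ge g_j/4,\ \ c_l|\phi_l'(x)|\ge g_j/4\}.$$
Otherwise let $E_{jkl}$ be empty. For each $j$ these sets cover $J_j$.

Fix $k,l$. The nonempty $E_{jkl}$ lie on a single crosscut, which is part of a Jordan curve $\Gamma\subset\{\eta=0\}$. The domains of $\phi_k$ and $\phi_l$ lie on opposite sides of $\Gamma$. Choose $\phi_+,\phi_-$ with the same zeros as $\phi_k,\phi_l$. Monotonicity of Green's functions gives $|\phi_+'|\ge|\phi_k'|$ and $|\phi_-'|\ge|\phi_l'|$ on the crosscut.

When $E=E_{jkl}$ has positive length, let $\nu_j$ be normalized length on $E$. A probability measure giving mass at most $t/\ell$ to every disc of radius $t$ has energy at most $1-\log\ell$. Hence
$$e^{-I(\nu_j)}\ge c|E|,\qquad e^{-I_+(\nu_j)}\ge c\,g_j|E|/c_k,\qquad e^{-I_-(\nu_j)}\ge c\,g_j|E|/c_l.$$
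With $p=\theta+\theta'\ge1$, Lemma 1 gives $\sum_jg_j^\theta|E_{jkl}|^p\le C(c_kc_l)^{\theta/2}$. By Minkowski's inequality,
$$\Big(\sum_jg_j^\theta|J_j|^p\Big)^{1/p}\le C\sum_{k,l}(c_kc_l)^{\theta/(2p)}.$$
The right side is bounded because $\theta/(2p)\ge1/10$. ∎

### b) An obstacle problem

Theorem 1 is a special case of Theorem 2, so we take the setting of the latter. Choose a reduced representation of $f$, and put $u=\log\|f\|$ and $\mu=\Delta u=f^*\omega$. Normalize equations $P_i$ of the $Y_i$ so that
$$w_i=u-\frac1{d_i}\log|P_i\circ f|\ge0.$$
With $G=\log(r/|z|)$, Jensen's formula gives
$$T=\int_{D_r}G\,d\mu,\qquad N_{Y_i}/d_i=T-\oint_rw_i+O(1).$$
By continuity we may assume that no $P_i\circ f$ vanishes on $\partial D_r$.

We use the classical existence and regularity theorem for the obstacle problem [13, Ch. IV]. Since $\mu$ and the nonnegative boundary data are smooth, there is a function $v_i$, continuous on $\overline{D_r}$ and $C^1$ inside, with
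$$v_i\ge0,\qquad \Delta v_i=\mathbf 1_{\{v_i>0\}}\,\mu,\qquad v_i=w_i\ \text{ on }\partial D_r.$$
These functions have three properties that we need.

1. We have $v_i\le w_i$. Indeed $w_i-v_i$ is superharmonic on $\{v_i>0\}$ and nonnegative on its boundary.
2. As $v_i$ is subharmonic, $v_i(0)\le\oint_1w_i$, and $\oint_tv_i\le T(r)+O(1)$ for $t\le r$.
3. Every $|v_i-v_j|$ is subharmonic. Indeed $v_i>0$ on $\{v_i>v_j\}$, so $\Delta(v_i-v_j)=\mu-\Delta v_j\ge0$ there.

For a set $I$ of $n$ indices, let $\Omega_I=\{v_i>0\text{ for all }i\in I\}$. Jensen's formula for $v_i$ reads $\oint_rw_i=v_i(0)+\int_{\{v_i>0\}}G\,d\mu$. A point where exactly $k$ of the $v_i$ are positive lies in $\binom kn\ge k-n+1$ of the sets $\Omega_I$. Summing over $i$, we obtain
$$(q-n+1)T-\sum\frac{N_{Y_i}}{d_i}\le\sum_I\int_{\Omega_I}G\,d\mu+O(1).\tag1$$

### c) The local estimate

**Lemma 4.** *Let $B$ be a disc of radius $R$ with $20B\subset D_r$. Suppose $\|f'\|\le L$ on $20B$, and put $M=\sup_{6B}\sum v_i$. Then*
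$$\mu(\Omega_I\cap B)\le C\big(LR+(LR)^{\theta'}M^\theta\big),$$
*where $C$ depends only on $X$ and the $P_i$.*

*Proof.* Rescale so that $L=1$. Then $\mu$ and the $\Delta v_i$ have bounded densities, and we may assume $R\ge1$. Put $W=\min_{i\in I}v_i$. Let $\chi$ be a standard cutoff function, equal to 1 on $B$ and supported in $2B$.

The $Y_i$, $i\in I$, have finitely many common points on $X$. Surround these by disjoint open sets, on each of which $0\le\log(\|x\|/|l(x)|)\le1$ for some linear form $l$. By compactness and property 1, there is a constant $A\ge1$ such that $f$ maps $\{W>A\}$ into their union. So on any disc contained in $\{W>A\}$ we can write
$$\mu=\Delta\psi,\qquad0\le\psi\le1.$$
If $2B$ is such a disc, then $\mu(B)\le\int\psi\,\Delta\chi\le C$ and we are done. Assume from now on that $2B$ meets $\{W\le A\}$.

**Fact.** *Let $z\in2B$. Then $W(z)\le CR$. If $i\in I$ and $v_i(z)=W(z)$, then $|\nabla v_i|\le C$ on $D(z,2)$.*

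We first finish the proof using this fact. On $\Omega_I$ the function $u-W$ is the maximum of the harmonic functions $u-v_i$. So its Riesz measure $\lambda$ on $\Omega_I$ is at most the sum, over pairs in $I$, of the measures $|\nabla(v_i-v_j)|\,ds$ on the sets
$$E_{ij}=\{v_i=v_j=W,\ \nabla v_i\ne\nabla v_j\}.$$
Grishin's lemma [11], used in a similar way in [6], says that a nonnegative difference of subharmonic functions has nonnegative Riesz charge on its zero set. Applied to $W$, it gives $\mathbf 1_{\Omega_I}\mu\le\Delta W+\lambda$. Hence
$$\mu(\Omega_I\cap B)\le\int W\Delta\chi+\lambda(2B)\le CR+\lambda(2B).$$

Fix a pair $i,j$ and put $h=v_i-v_j$. Let $z\in E_{ij}\cap2B$ and $g=|\nabla h(z)|$. Both $\nabla h$ and $\Delta h$ are bounded on $D(z,2)$. So $g\le C$, and $\nabla h$ is uniformly $\frac12$-Hölder on $D(z,1)$. For $t=cg^2$ with $c$ small, we then have $10t\le1$ and
$$|\nabla h-\nabla h(z)|\le g/2\quad\text{on }D(z,10t).$$
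In this disc $\{h=0\}$ lies on a 1-Lipschitz graph, and it contains an arc $J\subset D(z,t)$ of length $t/2$. On $J$ the common value of $v_i$ and $v_j$ is positive, since otherwise both gradients would vanish. So $h$ is harmonic near $J$.

By Vitali's lemma we can select disjoint discs $D(z_k,t_k)$ of this kind whose fivefold dilates cover $E_{ij}\cap2B$. The corresponding arcs lie in $3B$. By property 3 we may apply Lemma 3, rescaled to $6B$. Since $3\theta+2\theta'\le3$ and the $g_k$ are bounded, it gives
$$\int_{E_{ij}\cap2B}|\nabla h|\,ds\le C\sum g_k^3\le C\sum g_k^\theta\,t_k^{\theta+\theta'}\le CR^{\theta'}M^\theta.$$
This is the required bound for $\lambda(2B)$.

It remains to prove the fact, for which we adapt Eremenko's Harnack argument [8]. Since $v_j\ge0$ has bounded Laplacian, Harnack's inequality and the interior gradient estimate give
$$v_j+|\nabla v_j|\le C(1+v_j(y))\quad\text{on }D(y,5),\qquad y\in6B.\tag2$$
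Let $y$ be a point of $\{W\le A\}$ nearest to $z$, and put $t=|z-y|\le4R$. Choose $j\in I$ with $v_j(y)\le A$. If $t\le4$, apply (2) to $v_j$ at $y$ and then to $v_i$ at $z$.

If $t>4$, the functions $v_k-\psi$, $k\in I$, are positive and harmonic on $D(z,t)$. By (2), $v_j\le C$ at the point of $[z,y]$ at distance 1 from $y$. Harnack's inequality in $D(z,t)$ then gives $W(z)\le v_j(z)\le Ct$. Thus $(v_i-\psi)(z)\le Ct$, and so $|\nabla(v_i-\psi)|\le C$ on $D(z,t/2)$. Finally $|\nabla\psi|\le C$ on $D(z,2)$, since $\psi$ and $\Delta\psi$ are bounded on $D(z,4)$. ∎

### d) Theorem 2

Put $s=r^{1+\sigma}$. The unit disc contributes $O(\log r)$ to (1). Cover $D_r\setminus D_1$ by discs $B$ with centres $z_B$ in this annulus and radii $R=\frac1{100}\min(|z_B|,r-|z_B|)$, such that the $20B$ have bounded overlap. We sum Lemma 4 over these discs, grouped by the integer $k$ for which $R\asymp2^{-k}r$.

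There are $O(1)$ discs in group $k$ with $|z_B|\le r/2$. For them $G\le C(k+1)$ and $LR\le C2^{-k(1+\sigma)}s$. Property 2 gives $M\le CT$.

There are $O(2^k)$ other discs in group $k$. For them $G\le C2^{-k}$ and $LR\le C2^{-k}s$. Their dilates $7B$ lie in an annulus of width $O(2^{-k}r)$. So the submean inequality and property 2 give $\sum M\le C2^kT$, and concavity gives $\sum M^\theta\le C2^kT^\theta$.

In both cases the sum over $k$ converges, and
$$(q-n+1)T-\sum\frac{N_{Y_i}}{d_i}\le C\big(s+s^{\theta'}T^\theta\big).$$
If $T\le s$, the left side is trivially at most $qT\le q\exp\sqrt{\log s\,\log T}$. If $T>s$, take $\theta=\frac12\sqrt{\log s/\log T}$. This lies in $[\frac14,\frac12]$ for large $r$, because $T=O(s^2)$. Then $s^{\theta'}T^\theta=\exp\sqrt{\log s\,\log T}\ge s$. ∎

## 2. Theorem 3

Fix $0<\beta<1/2$ and write $z=x+iy$. We construct two subharmonic functions which live on opposite sides of a long interface and share a large Riesz mass there. We remove the shared mass, and approximate what remains by entire functions.

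### a) A wrinkled interface

Let $K^\pm=\overline{D(\pm30i,1)}$. We consider pairs of disjoint smooth Jordan domains with
$$K^\pm\subset\Omega^\pm\subset D_{40}\cap\{\pm y>-\tfrac12\},$$
whose boundaries share an open arc in $D_{1/2}$. Let $G^\pm$ be their Green's functions with poles $\pm30i$, extended by zero. Let $\rho^\pm$ be the inner normal derivatives of $G^\pm$ on the common arc.

**Lemma 5.** *There are such a pair, a number $a\in(0,1)$ and a compact subset $E$ of the common arc such that*
$$|E|\ge300\,a^{-\beta},\qquad2\le\frac a{\rho^+}+\frac a{\rho^-}\le4\quad\text{on }E.$$

*Proof.* We begin with a second order computation, of a kind familiar for nearly circular Julia sets [15]. On $\{y>\epsilon\sin x\}$ there is a unique harmonic function $K$ which vanishes on the boundary and has $K-y$ bounded. It is periodic, and Schauder estimates give
$$K=y-\epsilon e^{-y}\sin x+O(\epsilon^2)\quad\text{in }C^1.$$
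So its normal derivative is $k^+(x)=1+\epsilon\sin x+O(\epsilon^2)$. For the domain below the curve, the corresponding derivative is $k^-(x)=k^+(x+\pi)$.

One period of the curve has length $2\pi\ell$, where $\ell=1+\epsilon^2/4+O(\epsilon^4)$, and the flux through it is $2\pi$. Writing $\langle\cdot\rangle$ for the mean with respect to arc length, we have $\langle k^\pm\rangle=1/\ell$. Hence
$$\chi:=-\langle\log k^\pm\rangle=\langle1-k^\pm\rangle+\tfrac12\langle(1-k^\pm)^2\rangle+O(\epsilon^3)=\epsilon^2/2+O(\epsilon^3).$$
Since $\beta<1/2$, we can fix $\epsilon$ and $\chi'>\chi>0$ with $\log\ell>\beta\chi'$.

Now take any pair $\Omega^\pm$, with common arc $z(s)$ parametrized by length. Displace the arc in the normal direction by $N^{-1}\epsilon\zeta(s)\sin Ns$, where $\zeta$ is a cutoff function equal to 1 on most of the arc. Comparison with the inner and outer parallel domains shows that the Green's functions change by $O(1/N)$.

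Rescale the plane and the new Green's function of $\Omega^+$ by the factor $N$, around points near which $\zeta=1$. By Schauder estimates and the uniqueness of $K$, every limit is a translate of $\rho^+K$, with $C^1$ convergence up to the boundary. The same holds on the other side. So the new normal derivatives are $\rho^\pm(s)k^\pm(Ns)+o(1)$, locally uniformly in the interior of $\{\zeta=1\}$.

Consider the image of arc length under $(\log\rho^+,\log\rho^-)$. Up to an arbitrarily small error in the weak topology, our operation convolves this measure with the image of $ds/2\pi$ on one period under $(\log k^+,\log k^-)$. The latter has mass $\ell$ and barycentre $(-\chi,-\chi)$.

Repeat the operation $m$ times. By the law of large numbers, for large $m$ we obtain a pair with $e^{-m\chi'}<\rho^\pm<1/2$ on a set of length at least $c\ell^m$. Split this set according to the dyadic size of $1/\rho^++1/\rho^-$. This gives $a\in[e^{-m\chi'},\frac12]$ and a compact set $E$ of length at least $c\ell^m/m$ on which the second condition holds. Finally $\ell^me^{-m\beta\chi'}/m\to\infty$, which gives the first. ∎

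### b) A subharmonic model

**Lemma 6.** *Let $\gamma>0$ be small and $d=1+\beta\gamma$. There are locally Lipschitz subharmonic functions $V^\pm\ge0$ on $\mathbf C$, vanishing on $D_1$ and with $V^+V^-=0$, and a subharmonic function $p$ with $\Delta p\le\Delta V^\pm$, such that for large $r=|z|$:*

(i) *$|\nabla V^\pm|\le C\min\big(r^\gamma,\ 1+r^{-0.48}\sqrt{V^\pm}\big)$ almost everywhere;*

(ii) *$\oint_rV^\pm\asymp r^{1+\gamma}$ and $\oint_rp\asymp r^d$;*

(iii) *$V^++V^--p\ge cr^d$;*

(iv) *in the sector $\pm y\ge|x|$, we have $V^\pm\ge cr^{1+\gamma}$, and $\Delta(V^\pm-p)$ has density at least $cr^{\gamma-1}$.*

*Proof.* We shall truncate with the following function. For $H>0$, let $\Psi(Y,H)=(Y-H)^2/Y$ if $Y>H$, and $\Psi(Y,H)=0$ otherwise. It is convex and nondecreasing in $Y$, and
$$Y-2H\le\Psi\le\max(Y,0),\qquad|\nabla\Psi|\le C\min\big(1,\sqrt{\Psi/H}\big).\tag3$$

*One step.* Take the data of Lemma 5 and put $g^\pm=\min(G^\pm,5)$. These functions are Lipschitz. They are subharmonic outside $K^\pm$, since $G^\pm\le\log70<5$ there. For small $t>0$, put $\tau=at$ and $\hat g^\pm=\Psi(g^\pm,\tau)$.

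Choose a maximal $100t$-separated subset $z_1,\dots,z_N$ of $E$. For small $t$ we have $Nt\ge|E|/300\ge a^{-\beta}$. Let $S_j$ be the direct similarity of ratio $t$ which sends the imaginary axis to the normal at $z_j$, oriented towards $\Omega^+$, and sends $0$ to the point at signed distance $\frac\tau2(1/\rho^+-1/\rho^-)$ from $z_j$. As $t\to0$, uniformly on $D_{40}$ and in $j$,
$$\frac{g^\pm\circ S_j}\tau=\max\Big(0,\ 1+\frac{\rho^\pm}a(\pm y-b)\Big)+o(1),\qquad b=\frac a2\Big(\frac1{\rho^+}+\frac1{\rho^-}\Big).$$
Here $1\le b\le2$ and $\rho^\pm/a\ge1/4$. So we can fix $t<1$ such that the discs $S_j(D_{40})$ are disjoint and contained in $D_{1/2}$, and
$$\hat g^\pm\circ S_j>5\tau\ \text{ on }K^\pm,\qquad\hat g^\pm\circ S_j=0\ \text{ on }D_{40}\cap\{\pm y\le\tfrac12\}.\tag4$$

*Iteration.* Define $V_0^\pm=g^\pm$ and
$$V_{k+1}^\pm=\max\big(\hat g^\pm,\ \tau V_k^\pm\circ S_1^{-1},\ \dots,\ \tau V_k^\pm\circ S_N^{-1}\big).$$
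By induction $0\le V_k^\pm\le5$, and $V_k^\pm$ vanishes outside $D_{40}\cap\{\pm y>-\frac12\}$. The first half of (4) shows that $V_k^\pm$ is subharmonic outside $K^\pm$. The second half shows that $V_k^+V_k^-=0$, and that $V_{k+1}^\pm=\tau V_k^\pm\circ S_j^{-1}$ on $S_j(D_{1/2})$. Therefore the minimum of the two Riesz measures satisfies
$$\min(\Delta V_k^+,\Delta V_k^-)(D_{1/2})\ge c(N\tau)^k\ge c\,a^{(1-\beta)k}.\tag5$$
Each step multiplies slopes by $\tau/t=a$, and only the last generation is untruncated. So (3) gives
$$|\nabla V_k^\pm|\le C\min\Big(1,\ a^k+\sqrt{V_k^\pm/\tau^k}\Big).\tag6$$

*Assembly.* Let $\gamma<0.01$ and $\kappa=0.99+\gamma$. On $\{\pm y>0\}$ put
$$b^\pm=\Psi\big(|y||z|^\gamma,H\big),\qquad H=\operatorname{Re}(\mp iz)^\kappa/\cos(\pi\kappa/2).$$
There $|y||z|^\gamma$ is subharmonic, while $H$ is harmonic and $|z|^\kappa\le H\le C|z|^\kappa$. So $b^\pm$ is subharmonic, and it vanishes on $D_1$ and near the real axis. Extend it by zero.

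Let $\xi$ run through the points $\pm m^{100}$, for integers $m\ge m_0$, and put $R_\xi=|\xi|^{0.99}$. For large $m_0$ the discs $D(\xi,40R_\xi)$ are disjoint. As $|\xi|\to\infty$, the two arguments of $\Psi$ at $\xi+R_\xi z$, divided by $|\xi|^\kappa$, tend to $|y|$ and $1$. So $|\xi|^{-\kappa}b^\pm(\xi+R_\xi z)$ exceeds 5 on $K^\pm$ and vanishes on $D_{40}\cap\{\pm y\le\frac12\}$, as in (4).

Choose integers $k=k(\xi)$ with $a^k\asymp|\xi|^{-\gamma}$. If $\gamma$ is small enough, then $\tau^k\ge c|\xi|^{-0.01}$. Let $V^\pm$ be the maximum of $b^\pm$ and of all the functions
$$|\xi|^\kappa\,V_{k(\xi)}^\pm\big((z-\xi)/R_\xi\big).$$
As before, the $V^\pm$ are subharmonic and $V^+V^-=0$. Property (i) follows from (3) and (6). Moreover
$$V^\pm=\max(\pm y,0)\,r^\gamma+O(r^\kappa).\tag7$$

By (5) there is a positive measure $\lambda\le\Delta V^\pm$ with mass exactly $c|\xi|^{0.99+\beta\gamma}$ in each disc $D(\xi,R_\xi)$, and no mass elsewhere. Put
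$$p(z)=\int\big(\log|1-z/\zeta|+\operatorname{Re}(z/\zeta)\big)\,d\lambda(\zeta).$$
Consecutive points $\xi$ are at distance $\sim100R_\xi$, so $\lambda(D_r)\asymp r^d$. Together with (7), this gives (ii). Property (iv) follows from the formula for $b^\pm$, since the Euclidean Laplacian of $|y|r^\gamma$ is $\gamma(\gamma+2)|y|r^{\gamma-2}$.

As $R\to\infty$, the measures $R^{-d}\lambda(R\,\cdot)$ converge to a positive multiple of $|x|^{d-1}dx$ on the real axis. Since $1<d<2$, the functions $R^{-d}p(Rz)$ converge in $L^1_{\rm loc}$ to a positive multiple of the continuous function
$$p_0(z)=\int_0^\infty\log|1-z^2/t^2|\,t^{d-1}dt.$$
We have $p_0(\pm1)=\frac\pi d\cot\frac{\pi d}2<0$. By Hartogs' lemma, for large $r$ we get $p\le Cr^d$ everywhere, and $p\le-cr^d$ in a double cone around the real axis. Outside this cone $V^++V^-\ge cr^{1+\gamma}$, by (7). This proves (iii). ∎

### c) The curve

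Put $u_1=V^+-p$ and $u_2=V^--p$. These functions are subharmonic, and $u=\max(u_1,u_2)$ satisfies
$$u=V^++V^--p,\qquad u-u_1-u_2=p.\tag8$$
We replace $\mu_j=\Delta u_j$ by point masses, in a crude form of a standard method (see [17]). Put $\mu=\mu_1+\mu_2$. The $\mu$-mass of a disc is at most $C$ times its radius times the Lipschitz constant of the $V^\pm$ on it.

Partition the plane into squares $Q$ with sides $s_Q\asymp(1+|\zeta|)^{0.6}$ for $\zeta\in Q$. In the middle half of $Q$ take a square grid with $\asymp1+\mu(Q)$ nodes. Among these nodes choose disjoint sets of $\lfloor\mu_1(Q)/2\rfloor$ and $\lfloor\mu_2(Q)/2\rfloor$ points. Together they form two sets $Z_1$ and $Z_2$.

By (i), each point $\alpha\in Z=Z_1\cup Z_2$ is at distance at least $c|\alpha|^{1/4}$ from the others. We leave finitely many squares empty, so that this distance is also at least 10 and $0\notin Z$. Let $\nu_j=2\sum_{\alpha\in Z_j}\delta_\alpha$. Define entire functions $f_j$, with double zeros on $Z_j$, by
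$$\log|f_j(z)|=u_j(z)+\sum_Q\int_Q\log|1-z/\zeta|\,d(\nu_j-\mu_j)(\zeta).\tag9$$
For all but finitely many $Q$, and every smooth function $k$ on $Q$,
$$\Big|\int_Qk\,d(\nu_j-\mu_j)\Big|\le2\sup_Q|k|+Cs_Q\,\mu(Q)\sup_Q|\nabla k|.\tag{10}$$
The disc $D_R$ meets $O(R^{0.8})$ squares and has mass $O(R^{1+\gamma})$, so the series in (9) converges.

Fix $z_0$ with $r=|z_0|$ large. At most one point $\alpha$ of $Z$ lies in $D(z_0,2)$. Put $\tilde f_j=f_j/(z-\alpha)^2$ if this point exists and belongs to $Z_j$, and $\tilde f_j=f_j$ otherwise. Put $\Phi=\tilde f_1/\tilde f_2$. Let $\Lambda$ be 1 plus the larger of the Lipschitz constants of $V^\pm$ on $D(z_0,r^{0.7})$.

**Fact.** *We have $\log|\tilde f_j(z_0)|=u_j(z_0)+O(r^{0.85})$ and $|\Phi'/\Phi|(z_0)\le C\Lambda$.*

To prove it, put $s=r^{0.6}$ and let $P$ be the union of the squares meeting $D(z_0,s)$. The finitely many squares where (10) fails contribute $O(\log r)$ to the first estimate and $O(1/r)$ to the second.

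For the first estimate, apply (10) with $k=\log|1-z_0/\zeta|$ to the squares outside $P$. The two terms sum to $O(r^{0.8}\log r)$ and $O(r^{0.6+\gamma}\log r)$. The squares in $P$ contribute $O(r^{0.6+\gamma}\log r)$. Indeed a disc of radius $t$ there has $\mu$-mass $O(r^\gamma t)$, and the remaining points of $Z$ are at distance at least 2 from $z_0$.

For the second estimate, apply (10) with $k=1/(z_0-\zeta)$. The squares outside $P$ contribute at most
$$Cr^{-0.2}+C\int_{|\zeta-z_0|\ge s}\frac{|\zeta|^{0.6}}{|\zeta-z_0|^2}\,d\mu(\zeta)\le C\Lambda+Cr^{\gamma-0.1}\le C\Lambda.$$
The points of $Z\cap P$ lie on $O(1)$ grids of side $\asymp s$, with $O(\Lambda s)$ nodes each. Apart from $\alpha$, the sum of their inverse distances to $z_0$ is therefore $O(\Lambda)$. Since $\mu_1-\mu_2=\Delta V^+-\Delta V^-$, what remains of $\log|\Phi|$ is, up to a constant,
$$V^+(z)-V^-(z)-\int_P\log\frac{|z-\zeta|}s\,d(\Delta V^+-\Delta V^-)(\zeta).$$
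This function is harmonic on $D(z_0,s)$, with oscillation $O(\Lambda s)$. So its gradient at $z_0$ is $O(\Lambda)$, and the fact is proved.

It follows that
$$\frac{|\Phi'|}{1+|\Phi|^2}(z_0)\le C.\tag{11}$$
Indeed, if both $V^\pm(z_0)\le r^{0.9}$, then (i) gives $V^\pm\le2r^{0.9}$ on $D(z_0,r^{0.7})$, and then $\Lambda\le C$. Otherwise $|\log|\Phi(z_0)||\ge r^{0.9}/2$, while $\Lambda\le Cr^\gamma$.

We now choose a third coordinate which keeps the derivative bounded near $Z$. Put
$$M_j=\sum_{\alpha\in Z_j}\frac1{(z-\alpha)^2},\qquad f_0=f_1M_1+f_2M_2,\qquad F=(f_0,f_1,f_2).$$
The function $f_0$ is entire, and $F$ never vanishes. By the separation of $Z$, each $M_j$ is uniformly bounded on $D(z_0,1)$ once the term of the nearby point $\alpha$ is removed. On this disc $F=\tilde f_1A_1+\tilde f_2A_2$, where
$$A_1=\frac{f_1}{\tilde f_1}(M_1,1,0),\qquad A_2=\frac{f_2}{\tilde f_2}(M_2,0,1)$$
are holomorphic and uniformly bounded.

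Moreover $\|A_1\wedge A_2\|\ge c$. If there is no point $\alpha$, one of the minors equals 1. Otherwise two of them are, up to sign, $(z-\alpha)^2$ and $1+O((z-\alpha)^2)$. Hence at $z_0$
$$\|F\|\asymp|\tilde f_1|+|\tilde f_2|,\qquad\|F\wedge F'\|\le C\|F\|^2+C|\tilde f_1\tilde f_2'-\tilde f_2\tilde f_1'|.$$
By (11), $F$ defines a Brody curve in $P^2(\mathbf C)$. The fact also gives
$$\log\|F\|=u+O(r^{0.85}),\qquad\log|f_j|\le u_j+O(r^{0.85})\quad(j=1,2).\tag{12}$$

Finally let
$$f=(f_0:f_1:f_2:e^{3z}:\dots:e^{nz}),$$
with no exponentials if $n=2$. Let $H_i$, $1\le i\le n$, be the hyperplane where the coordinate of index $i$ vanishes. Then $H_3,\dots,H_n$ are omitted.

By (iii) and (12), the exponentials are $o(\|F\|)$, so $\log\|f\|=\log\|F\|+O(1)$. The function $\log\|F\|$ has bounded Laplacian, so on each unit disc it differs from a harmonic function by $O(1)$. On such a disc $f$ therefore has a representation whose norm is uniformly bounded above and below. Cauchy's estimate shows that $f$ is a Brody curve.

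To see that $f$ is linearly nondegenerate, note that by (iv) the sector $y\ge2|x|$ contains infinitely many points $\alpha\in Z_1$. On $\overline{D(\alpha,1)}$ the coordinates of $f$, divided by $\tilde f_1$, are
$$\big(1+O((z-\alpha)^2),\ (z-\alpha)^2,\ 0,\dots,0\big)+o(1).$$
Evaluating at $\alpha$ and $\alpha+1$ shows that a linear relation cannot involve $f_0$ or $f_1$. The opposite sector excludes $f_2$ in the same way, and the exponentials are independent.

Jensen's formula, together with (8), (12) and (ii), now gives $T\asymp r^{1+\gamma}$ and
$$T-\sum_{i=1}^nN_{H_i}\ge\oint_rp-O(r^{0.85})\ge c\,r^{1+\beta\gamma}.$$
This proves Theorem 3. ∎
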